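\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumptions}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\im}{im}
\newcommand{\cO}{\mathcal O}
\newcommand{\der}{\mathrm{der}}
\newcommand{\g}{\mathfrak g}
\newcommand{\gd}{\mathfrak g^{\mathrm{der}}}
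\newcommand{\fa}{\mathfrak a}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}

\title{Forcing Ramification by a Generic Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Nikoloski: in the setting of the Fakhruddin--Khare--Patrikis lifting theorem, a mod $p$ Galois representation has a geometric lift which is a formally smooth point of the local lifting ring at every ramified prime, and whose adjoint geometric Bloch--Kato Selmer group vanishes. We start from any geometric lift with large image that is smooth at $p$, and move it once, in a generic direction, by Hensel's lemma. This removes the singularities at all primes simultaneously.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mazur's deformation theory \cite{Maz89} turns the problem of lifting a mod $p$ Galois representation into that of finding a characteristic $0$ point of a ring. For $\GL_2$, Ramakrishna \cite{Ram99,Ram02} found such points by Galois cohomology alone. He permits ramification of Steinberg type at finitely many auxiliary primes, chosen so that a dual Selmer group vanishes. Building on \cite{KLR05,HR08,Pat16}, Fakhruddin, Khare and Patrikis \cite{FKP21,FKP22} extended the method to odd representations valued in arbitrary reductive groups. Nikoloski and Patrikis \cite{NP26} have since treated representations modulo $p^n$.

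These methods permit ramification at an auxiliary prime without guaranteeing it. A lift which happens to be unramified there lies on both the Steinberg and the unramified component of the local lifting ring, and is a singular point. One can strike the prime off the list, but one then loses control of the Selmer group which it was meant to kill. The difficulty is to obtain local smoothness and the vanishing of the Selmer group together.

Khare and Ramakrishna \cite{KR03} forced ramification for $\GL_2$ by trading each offending prime for two new ones, and Patrikis \cite{Pat17} carried their argument over to other groups. Nikoloski \cite{Nik24} solved the problem in the generality of \cite{FKP21}. His proof reopens both stages of the lifting construction to put further conditions on the auxiliary primes, and checks smoothness separately for each kind of prime. It then trades the offending primes one at a time, each time constructing a new lift and doubling the exponent of the modulus in the relative Selmer groups. Finally it deduces the vanishing of the Selmer group from a study of cotangent spaces. Here we prove the same theorems without reopening the construction and without a recursion on lifts.

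Let $F$ be totally real, let $S$ be a finite set of primes of $F$ containing those above $p$, and let $E/\Qp$ be finite with ring of integers $\cO$, uniformizer $\varpi$ and residue field $k$. We consider a smooth $\cO$-group $G$ whose identity component $G^0$ is split reductive and whose component group is finite \'etale of order prime to $p$. Write $G^{\der}$ for the derived group of $G^0$ and $n_G$ for its number of positive roots, which is the dimension of its flag variety. Fix a continuous $\rb:\Gamma_{F,S}\to G(k)$ and a lift $\mu:\Gamma_{F,S}\to (G/G^{\der})(\cO)$ of its multiplier which is de Rham above $p$. The hypotheses are those of \cite{Nik24}.

\begin{assump}\label{assump}\leavevmode
\begin{itemize}
\item For $K=F(\rb,\mu_p)$, the group $H^1(\Gal(K/F),\rb(\gd)^*)$ is zero.
\item The $\mathbb F_p[\Gamma_F]$-modules $\rb(\gd)$ and $\rb(\gd)^*$ have no nonzero invariants, and no nonzero subquotient in common.
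\item For each $\nu\in S$, $\rb|_{\Gamma_\nu}$ has a lift $\rho_\nu$ to $G(\cO)$ with multiplier $\mu$, which for $\nu\mid p$ is de Rham with regular Hodge--Tate cocharacters.
\item $\rb$ is odd: each complex conjugation fixes a subspace of $\rb(\gd)$ of dimension exactly $n_G$.
\end{itemize}
\end{assump}

For $\nu\nmid p$ let $R_\nu=R^{\square,\mu}_{\rb|_{\Gamma_\nu}}$ be the lifting ring with multiplier $\mu$. For $\nu\mid p$ let $R_\nu=R^{\square,\mu,\tau,\mathbf v}_{\rb|_{\Gamma_\nu}}$ be the potentially semistable lifting ring \cite[Proposition 3.0.12]{Bal12} for the inertial type $\tau$ and the Hodge type $\mathbf v$ of $\rho_\nu$.

\begin{theorem}[See Theorem \ref{smooth}]\label{A}
Suppose that $p\gg_G0$ and that Assumptions \ref{assump} hold. For some finite set $T'\supseteq S$ and some finite extension $\cO'/\cO$, there is a geometric lift $\rho':\Gamma_{F,T'}\to G(\cO')$ of $\rb$ with multiplier $\mu$ such that $\rho'|_{\Gamma_\nu}$ is a formally smooth point of $R_\nu[1/\varpi]$ for every $\nu\in T'$. One can arrange that $\rho'$ is ramified at every prime of $T'\setminus S$ and, unless $G^0$ is a torus, that there are arbitrarily many such primes.
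\end{theorem}

This contains \cite[Theorem 4.21]{Nik24} and the level raising statement \cite[Proposition 4.22]{Nik24}. The next theorem is \cite[Theorem 5.13]{Nik24}. It is a case of the Bloch--Kato conjecture \cite{BK90}; for automorphic Galois representations, compare \cite{All16,AHTW26}.

\begin{theorem}[See Theorem \ref{selmer}]\label{B}
The lift constructed for Theorem \ref{A} satisfies $H^1_g(\Gamma_{F,T'},\rho'(\gd)[1/\varpi])=0$.
\end{theorem}

From \cite{FKP22} we take only the existence of one geometric lift $\rho$ with large image which is smooth at $p$. We need no information about its Selmer groups or about its other ramified primes. At such a prime, however singular $R_\nu$ may be, fixing inertia and varying Frobenius gives a smooth family through $\rho|_{\Gamma_\nu}$, and the singular points of $R_\nu[1/\varpi]$ in this family lie on a hypersurface. It is therefore enough to replace $\rho$ by $(1+p^n\delta+\cdots)\rho$, with $n$ large and $\delta$ outside the tangent cones of these hypersurfaces. To move $\rho$, we impose the Steinberg condition at new primes where $\rho$ fails it by a multiple of $p^n$. As $n\to\infty$, the direction $\delta$ is determined by linear algebra over $E$. Once the Selmer group is killed, one or two primes for each constituent of the adjoint representation make $\delta$ generic everywhere (Proposition \ref{force}). Hensel's lemma is then applied once, and Theorem \ref{B} follows from its hypothesis in a paragraph.

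Several ingredients come from earlier work. The use of a pair of primes, at which the old lift fails the local condition, is the idea of \cite{KR03}, and a case distinction like the one in Proposition \ref{force} occurs in \cite[Proposition 3.17]{Pat17} and \cite[Proposition 4.22]{Nik24}. Proposition \ref{hensel} is the relative deformation argument of \cite[Claim 6.14]{FKP21}, and Proposition \ref{kill} is Ramakrishna's argument. We let $n\to\infty$ by means of Sweeting's ultraprimes, which she has already combined with relative deformation theory \cite[\S\S2 and 7]{Swe20}. Lemma \ref{pure} follows the construction of smooth points by Bellovin and Gee \cite{BG19}. All of these are proved below in the form we need, and no result of \cite{Nik24} is used. What we add is the choice of a generic direction, which treats all singular primes alike and at once.

\section{Notation}

For a finite set of primes $T$, let $\Gamma_{F,T}$ be the largest quotient of $\Gamma_F=\Gal(\overline F/F)$ unramified outside $T$ and $\infty$. Let $\Gamma_\nu\supseteq I_\nu$ be decomposition and inertia groups at $\nu$. For $\nu\nmid p$ let $\sigma_\nu$ lift the arithmetic Frobenius and let $\tau_\nu\in I_\nu$ generate the quotient $\Zp(1)$, on which $\sigma_\nu$ acts by the norm $N(\nu)$. The $p$-adic cyclotomic character is $\kappa$.

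As in \cite{FKP22}, the condition $p\gg_G0$ includes that $p$ is odd, that $Z(G^0)$ is smooth, and that $\g=\Lie G$ is the direct sum of $\gd=\Lie G^{\der}$ and $\Lie Z(G^0)$. We put $\widehat G(\cO)=\ker(G(\cO)\to G(k))$, and we embed $G$ in a general linear group so that we can compute with matrices. For a $G$-valued representation $\rho$, the module $\rho(\gd)$ is $\gd$ with the action $\Ad\circ\rho$.

For an $\cO$-lattice $B$ with Galois action we put $B_m=B/\varpi^m$ and $B^*=\Hom_\cO(B,\cO(1))$, and similarly for $E$-vector spaces. We fix a generator of $\Zp(1)$. The local Tate pairing is $\langle\,,\rangle_\nu$, and \emph{reciprocity} is the statement that the local pairings of two global classes sum to zero. We use Poitou--Tate duality freely \cite[Chapter VIII]{NSW08}.

Let $W$ be an $E$-representation of $\Gamma_{F,T}$, where $T$ contains the primes above $p$. For $\nu\mid p$, $H^1_g(\Gamma_\nu,W)$ is the kernel of the map to $H^1(\Gamma_\nu,W\otimes_{\Qp}B_{\mathrm{dR}})$. The group $H^1_g(\Gamma_{F,T},W)$ is defined by these conditions above $p$ and by no condition at the other primes of $T$. Given any local conditions $L_\nu\subseteq H^1(\Gamma_\nu,W)$ for $\nu\in T$, let $\Sel_T(W)$ be their Selmer group and $\Sel_T(W^*)$ that of their annihilators. If $W$ and $W^*$ have no nonzero invariants, the Greenberg--Wiles formula reads
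\begin{equation}\label{GW}
\dim\Sel_T(W)-\dim\Sel_T(W^*)=\sum_{\nu\in T}\bigl(\dim L_\nu-h^0(\Gamma_\nu,W)\bigr)-\sum_{\nu\mid\infty}h^0(\Gamma_\nu,W).
\end{equation}

\section{The lifting method}

\subsection{The initial lift}
For $\nu\nmid p$, call a lift $\theta:\Gamma_\nu\to G(\cO)$ \emph{generic} if $H^0(\Gamma_\nu,\theta(\gd)^*[1/\varpi])=0$. We quote the following results.

\begin{prop}\label{localrings}\leavevmode
\begin{enumerate}
\item For $\nu\nmid p$, a generic lift is a formally smooth point of $R_\nu[1/\varpi]$.
\item For $\nu\mid p$, the ring $R_\nu[1/\varpi]$ is equidimensional of dimension $\dim\gd+[F_\nu:\Qp]\,n_G$, and its formally smooth locus is open and dense.
\item For $\nu\mid p$, its tangent space at a lift $\theta$ is the space of cocycles with class in $H^1_g(\Gamma_\nu,\theta(\gd)[1/\varpi])$.
\end{enumerate}
\end{prop}

Parts (1) and (2) are \cite[Remark 3.3.7 and Theorem A]{BG19}. Part (3) follows from the universal property of $R_\nu$, because $(1+\varepsilon c)\theta$ is de Rham, necessarily of the same types as $\theta$, exactly when the class of $c$ lies in $H^1_g$. For general linear groups this is \cite[Lemma 1.2.5]{All16}, and it passes to $G$ since $\gd_E$ is a $G$-stable direct summand of the ambient matrix algebra.

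\begin{thm}[{\cite[Theorem 5.2]{FKP22}}]\label{fkp}
Suppose that $p\gg_G0$ and that Assumptions \ref{assump} hold, and let $j\ge1$. For some finite $T\supseteq S$ and some finite extension $\cO'/\cO$, there is a lift $\rho:\Gamma_{F,T}\to G(\cO')$ of $\rb$ with multiplier $\mu$ whose image contains $\widehat{G^{\der}}(\cO')$, and whose restriction to each $\nu\mid p$ is a point of $R_\nu$ congruent modulo $\varpi^j$ to a $\widehat G(\cO')$-conjugate of $\rho_\nu$.
\end{thm}

By Proposition \ref{localrings}(2), after enlarging $\cO$ we may take each $\rho_\nu$ with $\nu\mid p$ to be a formally smooth point. The smooth locus is open and stable under conjugation, so for large $j$ each $\rho|_{\Gamma_\nu}$ with $\nu\mid p$ is smooth as well. We fix such a $\rho$ and rename $\cO'$ as $\cO$.

By the first of Assumptions \ref{assump}, a nonzero class in $H^1(\Gamma_{F,T},\rb(\gd)^*)$ is nonzero on $\Gamma_K$, hence on the decomposition group of some prime split in $K$. After adding finitely many primes to $T$, we may therefore assume that no nonzero class is locally trivial at all of $T$. Poitou--Tate duality then shows that
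\begin{equation}\label{sha}
H^2(\Gamma_{F,\Sigma},\rb(\gd))\longrightarrow\bigoplus_{\nu\in\Sigma}H^2(\Gamma_\nu,\rb(\gd))\quad\text{is injective for every finite }\Sigma\supseteq T.
\end{equation}

The map $G\to G/Z(G^0)\times G/G^{\der}$ is \'etale. So lifts of $\rb$ with multiplier $\mu$, local or global, correspond bijectively to lifts of its projection to $G/Z(G^0)$. We replace $G$ by this quotient, keeping the rings $R_\nu$. \emph{From now on $G^0$ is adjoint}, and we put
\[
M=\rho(\g),\qquad V=M[1/\varpi].
\]
A \emph{block} of $V$ is the sum of a $\Gamma_F$-orbit of simple ideals. Then $M$ is the direct sum of its intersections with the blocks. Since $\rho$ has open image, every subrepresentation of $V\otimes\overline E$ is an ideal, so each block is absolutely irreducible. For $\nu\in T$ and $W$ a block or $V$ itself, put
\[
L_\nu(W)=H^1_{\mathrm{unr}}(\Gamma_\nu,W)\quad(\nu\nmid p),\qquad L_\nu(W)=H^1_g(\Gamma_\nu,W)\quad(\nu\mid p).
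\]

\begin{lem}\label{balanced}
For every block $W$ we have $\dim\Sel_T(W)=\dim\Sel_T(W^*)$.
\end{lem}
\begin{proof}
Let $n_W$ be the number of positive roots of $W$. Primes $\nu\nmid p$ contribute $0$ to \eqref{GW}. For $\nu\mid p$, the Bloch--Kato formula for $H^1_f\subseteq H^1_g$ \cite[Corollary 3.8.4]{BK90} and regularity give
\[
\dim L_\nu(W)-h^0(\Gamma_\nu,W)\ge\dim_E D_{\mathrm{dR}}(W)/\mathrm{Fil}^0=[F_\nu:\Qp]\,n_W.
\]
For $\nu\mid\infty$ we have $h^0(\Gamma_\nu,W)\ge n_W$, as for any involution of a semisimple Lie algebra. Summed over the blocks, these become equalities, by smoothness and Proposition \ref{localrings} in the first case and by oddness in the second. So each is an equality, and the right side of \eqref{GW} is zero.
\end{proof}

\subsection{Local families}

\begin{defn}
A \emph{family} at $\nu$ is a continuous lift $\theta:\Gamma_\nu\to G(\cO[[z_1,\dots,z_d]])$ of $\rb|_{\Gamma_\nu}$. Its \emph{tangent cocycles} at $z\in(\varpi\cO)^d$ are the elements $\frac{\partial\theta}{\partial z_i}(z)\,\theta(z)^{-1}$ of $Z^1(\Gamma_\nu,\theta(z)(\g))$. Modulo $\varpi^r$ they depend only on $z$ modulo $\varpi^r$.
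\end{defn}

\begin{lem}\label{families}
For each $\nu\in T$ there is a family $\theta_\nu$ with $\theta_\nu(0)=\rho|_{\Gamma_\nu}$ and the following properties.
\begin{enumerate}
\item If $\nu\mid p$, then $\theta_\nu$ factors through $R_\nu$, and its tangent cocycles at $0$ span $L_\nu(V)$.
\item If $\nu\nmid p$, the tangent cocycles at $0$ identify $E^d$ with $L_\nu(V)=\bigoplus_WL_\nu(W)$; write $z=(z_W)$ accordingly. There are nonzero power series $\Delta_{\nu,W}$ over $\cO$ such that $\theta_\nu(z)$ is generic if and only if $\Delta_{\nu,W}(z_W)\ne0$ for every block $W$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Lemma \ref{chart} and Proposition \ref{localrings}(3). For (2), put $I=I_\nu$ and $\Phi=\rho(\sigma_\nu)$. Choose a complement $Y_W$ of $(\Phi-1)W^I$ in $W^I$, so that $Y_W\cong L_\nu(W)$, and a basis of $Y_W$ lying in $pM$. These bases give coordinates on $Y=\bigoplus Y_W$. As $\exp(z)$ commutes with $\rho(I)$ for $z\in Y$, we can define
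\[
\theta_\nu(z)|_I=\rho|_I,\qquad\theta_\nu(z)(\sigma_\nu)=\exp(z)\Phi.
\]
The Killing form identifies the Tate dual of the adjoint representation with its Tate twist. Hence $\theta_\nu(z)$ is generic exactly when none of the series
\[
\Delta_{\nu,W}(z_W)=\det\bigl(1-N(\nu)\Ad(\exp(z_W)\Phi)\mid W^I\bigr)
\]
vanishes at $z$.

Let $Z$ be the identity component of the centralizer of $\rho(I)$ in $G_E$, so that $\Lie Z=V^I$. By the choice of $Y$, the map $(g,z)\mapsto g\exp(z)\Phi g^{-1}$ from $Z(E)\times Y$ to $Z(E)\Phi$ is a submersion at $(1,0)$. The image of any neighborhood of $(1,0)$ is therefore Zariski dense in $Z\Phi$. The function $\det(1-N(\nu)\Ad(\,\cdot\,)\mid V^I)$ on $Z\Phi$ is invariant under conjugation by $Z$, and it is nonzero by Lemma \ref{pure}. So $\prod_W\Delta_{\nu,W}\ne0$.
\end{proof}

Let $P_{\nu,W}$ be the nonzero homogeneous part of $\Delta_{\nu,W}$ of lowest degree. It is a polynomial on $L_\nu(W)$.

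\subsection{Hensel's lemma}
Let $\Sigma\supseteq T$ be a finite set of primes. Suppose that for each $\nu\in\Sigma$ we have a family $\theta_\nu$ with $\theta_\nu(0)\equiv\rho|_{\Gamma_\nu}\pmod{\varpi^{m_0}}$. For $r\le m_0$, let
\[
D_r(\Sigma)\subseteq H^1(\Gamma_{F,\Sigma},M_r^*)
\]
consist of the classes which are orthogonal, at every $\nu\in\Sigma$, to the tangent cocycles of $\theta_\nu$ at $0$.

\begin{prop}[cf. {\cite[Claim 6.14]{FKP21}}]\label{hensel}
Suppose that $m_0\ge2r$ and that the reduction map $D_r(\Sigma)\to D_1(\Sigma)$ is zero. Then there are a lift $\rho':\Gamma_{F,\Sigma}\to G(\cO)$, parameters $z_\nu$ and elements $g_\nu\in\widehat G(\cO)$ such that, for all $\nu\in\Sigma$,
\[
\rho'|_{\Gamma_\nu}=g_\nu\theta_\nu(z_\nu)g_\nu^{-1}\qquad\text{and}\qquad(\rho',z_\nu,g_\nu)\equiv(\rho,0,1)\pmod{\varpi^{m_0-r}}.
\]
\end{prop}
\begin{proof}
The triple $(\rho,0,1)$ solves the equations modulo $\varpi^{m_0}$. Suppose we have a solution modulo $\varpi^m$, with $m\ge m_0$, which satisfies the stated congruence. Its representation lifts locally at each $\nu\in\Sigma$, so by \eqref{sha} it has a lift $\widetilde\rho$ modulo $\varpi^{m+1}$. Write
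\[
g_\nu\theta_\nu(z_\nu)g_\nu^{-1}\equiv(1+\varpi^ma_\nu)\widetilde\rho|_{\Gamma_\nu}\pmod{\varpi^{m+1}},\qquad a_\nu\in Z^1(\Gamma_\nu,M_1).
\]
By hypothesis the cocycles $\varpi^{r-1}a_\nu\in Z^1(\Gamma_\nu,M_r)$ are orthogonal to $D_r(\Sigma)$. Poitou--Tate duality thus gives $c\in Z^1(\Gamma_{F,\Sigma},M_r)$ such that $c|_{\Gamma_\nu}-\varpi^{r-1}a_\nu$ is a combination of tangent cocycles, with coefficient vector $u_\nu$ say, plus a coboundary $\gamma\mapsto b_\nu-\gamma b_\nu$. Put $j=m+1-r$. Since $j\ge r$, Taylor's formula shows that
\[
\bigl((1+\varpi^jc)\widetilde\rho,\ z_\nu+\varpi^ju_\nu,\ (1+\varpi^jb_\nu)g_\nu\bigr)
\]
is a solution modulo $\varpi^{m+1}$, where $1+\varpi^jb_\nu$ is lifted to $G(\cO)$ by smoothness. It agrees with the previous solution modulo $\varpi^j$, so the process converges.
\end{proof}

\section{Moving to a locally smooth lift}

We will apply Proposition \ref{hensel} with $r$ fixed and $m_0\to\infty$. The auxiliary primes must vary with $m_0$, so we first set up their limits.

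\subsection{Ultraprimes}
Fix a nonprincipal ultrafilter on $\mathbb N$. The words ``almost all $n$'' and all limits in $n$ refer to it. Every sequence in a compact Hausdorff space has a limit. A sequence of finite $\cO$-modules of bounded order also has a limit, its ultraproduct. This is isomorphic to almost all terms of the sequence, and its formation preserves exact sequences and perfect pairings.

Let $\Lambda$ be the image of $(\rho,\kappa):\Gamma_F\to G(\cO)\times\Zp^\times$. It is open: its closed commutator subgroup is open in $G(\cO)\times1$ because $G^0$ is semisimple, and $\kappa$ has open image. Fix a split maximal torus $A\subseteq G^0$, with root decomposition $V=\fa\oplus\bigoplus_\beta\g_\beta$, root homomorphisms $u_\beta$ and corresponding root vectors $X_\beta$. Evaluating a general cocharacter at an element $\ne1$ of $1+p\Zp$ close to $1$, we obtain $t\in A(\cO)$ such that
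\begin{equation}\label{regular}
\text{the values $\beta(t)$ are distinct and $\ne1$, and $(t,\beta(t))\in\Lambda$ for every root $\beta$.}
\end{equation}
For each block $W$ fix a root $\alpha=\alpha_W$ with $\g_\alpha\subseteq W$.

\begin{defn}
An \emph{ultraprime} of \emph{type} $W$ and \emph{defect} $e_v\in\mathbb Z_{\ge0}$ is a sequence $v=(v_n)$ of primes outside $T$, with chosen decomposition groups, such that for almost all $n$
\[
\rho(\sigma_{v_n})\equiv t\quad\text{and}\quad N(v_n)\equiv\alpha(t)(1+e_vp^n)\pmod{p^{2n}}.
\]
\end{defn}

Let $Q$ be a finite set of ultraprimes. We always assume that their $n$-th terms are distinct, and write $Q_n$ for the set of these terms. Put $\Sigma=T\cup Q$ and $\Sigma_n=T\cup Q_n$. For $B=M$ or $M^*$, the order of $H^1(\Gamma_{F,\Sigma_n},B_m)$ is at most $|H^1(\Gamma_{F,T},B_m)|\cdot|B_m|^{|Q|}$. So we can define
\[
H^1_\Sigma(B_m)=\lim_nH^1(\Gamma_{F,\Sigma_n},B_m),\qquad H^1_\Sigma(B)=\varprojlim_mH^1_\Sigma(B_m),\qquad H^1_\Sigma(B[1/\varpi])=H^1_\Sigma(B)[1/\varpi].
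\]
Local groups $H^1_v$ and their pairings are defined in the same way, and everything splits into blocks. For $\Sigma=T$ and for $v\in T$ we recover ordinary cohomology. The classes in $H^1_{\Sigma\cup\{v\}}$ unramified at $v$ form $H^1_\Sigma$, since this is so at each finite level.

By a diagonal argument, an element $c$ of $H^1_\Sigma(B)$ is represented by cocycles $c_n:\Gamma_{F,\Sigma_n}\to B_{m_n}$ with $m_n\to\infty$. For a sequence $\gamma=(\gamma_n)$ in $\Gamma_F$ we write $c(\gamma)=\lim c_n(\gamma_n)\in B$.

Let $v$ have type $W$, and put $\sigma_v=(\sigma_{v_n})$ and $\tau_v=(\tau_{v_n})$. A local cocycle is given by an arbitrary value on Frobenius together with a value on $\tau_{v_n}$ on which Frobenius acts by $N(v_n)$. By \eqref{regular}, the map $c\mapsto(c(\sigma_v),c(\tau_v))$ therefore identifies
\[
H^1_v(V)=V/(t-1)V\oplus V^{t=\alpha(t)}=\fa\oplus\g_\alpha.
\]
Extend $d\alpha$ from $\fa$ to $V$ by zero on the root spaces, and define linear forms $x_v$, $y_v$ and a local condition by
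\[
x_v(c)=d\alpha(c(\sigma_v)),\qquad c(\tau_v)=y_v(c)X_\alpha,\qquad L_v(V)=\ker x_v.
\]
There is a similar description of $H^1_v(V^*)$. The usual formula for the tame pairing shows that $H^1_v(V)$ and $H^1_v(V^*)$ are in perfect duality, that their unramified subspaces are exact annihilators, and that, with $\tau_v$ suitably normalized,
\begin{equation}\label{pairing}
\langle c,\psi\rangle_v=y_v(c)\,\xi_v(\psi)\quad\text{for unramified }\psi,\qquad\text{where }\xi_v(\psi)=\psi(\sigma_v)(X_\alpha).
\end{equation}
The conditions $L_v$ for $v\in\Sigma$ and their annihilators define $\Sel_\Sigma(W)$ and $\Sel_\Sigma(W^*)$ for every block $W$. If $v$ is not of type $W$, then $L_v(W)$ is the unramified subspace, so $v$ does not affect these two groups.

\begin{lem}\label{duality}\leavevmode
\begin{enumerate}
\item $H^1_\Sigma(M)$ and $H^1_\Sigma(M^*)$ are free $\cO$-modules of finite rank.
\item The images of $H^1_\Sigma(V)$ and $H^1_\Sigma(V^*)$ in the sums of the local groups over $\Sigma$ are exact annihilators.
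\item $\dim\Sel_\Sigma(W)=\dim\Sel_\Sigma(W^*)$ for every block $W$. Enlarging the local conditions for $W$ by one dimension raises the difference of these dimensions by one.
\end{enumerate}
\end{lem}
\begin{proof}
As $B_1$ has no nonzero invariants, $H^1_\Sigma(B_m)$ is the $\varpi^m$-torsion of $\varinjlim_mH^1_\Sigma(B_m)$. This module has finite $\varpi$-torsion, so it is the sum of some $(E/\cO)^d$ and a finite module. This gives (1), and shows that a fixed power $\varpi^C$ kills the cokernel of $H^1_\Sigma(B)\to H^1_\Sigma(B_m)$ for all $m$.

The images in (2) are orthogonal by reciprocity. If $a\in\bigoplus_vH^1_v(M)$ is orthogonal to $H^1_\Sigma(M^*)$, then $\varpi^Ca$ is orthogonal to each $H^1_\Sigma(M^*_m)$. By Poitou--Tate duality it has a preimage in each of the finite groups $H^1_\Sigma(M_m)$, hence in their inverse limit. This proves (2).

By (2), for any local conditions on $\Sigma$, the difference in (3) is their total dimension plus a constant. It is zero if we impose the unramified condition at all ultraprimes, by Lemma \ref{balanced}. Each $L_v(W)$ has the same dimension as the unramified condition, which proves (3).
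\end{proof}

\subsection{Choosing ultraprimes}
In this subsection and the next we fix a block $W$, with its root $\alpha$, and all ultraprimes have type $W$. Let $\mathcal C$ be the set of sequences $\sigma=(\sigma_n)$ in $\Gamma_F$ with $(\rho,\kappa)(\sigma_n)=(t,\alpha(t))$ for all $n$. For $\sigma\in\mathcal C$ the formulas
\[
x_\sigma(c)=d\alpha(c(\sigma)),\qquad\xi_\sigma(\psi)=\psi(\sigma)(X_\alpha)
\]
vanish on coboundaries, so they define linear forms on $H^1_\Sigma(W)$ and $H^1_\Sigma(W^*)$.

\begin{lem}\label{cheb}\leavevmode
\begin{enumerate}
\item The pairs $(x_\sigma,\xi_\sigma)$ with $\sigma\in\mathcal C$ are Zariski dense in $H^1_\Sigma(W)^\vee\times H^1_\Sigma(W^*)^\vee$.
\item For every $\sigma\in\mathcal C$ and every integer $e\ge0$ there is an ultraprime $v\notin\Sigma$ of defect $e$ with $(x_v,\xi_v)=(x_\sigma,\xi_\sigma)$ on these spaces. We say that $v$ \emph{realizes} $\sigma$ on $\Sigma$.
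\end{enumerate}
\end{lem}
\begin{proof}
(1) The Lie algebra of $\Lambda$ is reductive and acts semisimply, without nonzero invariants, on $W$ and $W^*$. Hence $H^1(\Lambda,W)=H^1(\Lambda,W^*)=0$, by Lazard's comparison with Lie algebra cohomology \cite[V.2.4.10]{Laz65}. Let $\mathcal K$ be the group of sequences in $\ker(\rho,\kappa)$. Suppose that an integral cocycle $c$ vanishes on $\mathcal K$. For each $m$, almost all $c_n$ then vanish modulo $\varpi^m$ on $\ker(\rho,\kappa)$. So the class of $c$ is inflated from $\Lambda$, and is zero.

Choose cocycles representing bases of $H^1_\Sigma(W)$ and $H^1_\Sigma(W^*)$. Together they define a $\Gamma_F$-equivariant homomorphism $f:\mathcal K\to W^a\oplus(W^*)^b$. The representations $W$ and $W^*$ are absolutely irreducible, and they are not isomorphic since $\Lambda$ is open. If $f(\mathcal K)$ spanned a proper subspace, a nontrivial combination of the first $a$ cocycles, or of the last $b$, would therefore vanish on $\mathcal K$. We have just excluded this. So the additive group $f(\mathcal K)$ contains a basis, and is Zariski dense. Finally, for $\gamma\in\mathcal K$ and $\sigma\in\mathcal C$ we have $\gamma\sigma\in\mathcal C$ and $c(\gamma\sigma)=c(\gamma)+c(\sigma)$ for each of our cocycles.

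(2) Choose $\gamma\in\Gamma_F$ with $(\rho,\kappa)(\gamma)=(1,\exp(p^j))$ for some $j\ge1$, and put $\gamma_n=\gamma^{ep^{n-j}}$ for $n\ge j$. Since $\gamma$ acts on $W$ and $W^*$ by scalars in $1+p\Zp$, any integral cocycle is divisible by $p^{n-j}$ at $\gamma_n$. So our cocycles take the same values at $(\gamma_n\sigma_n)$ as at $\sigma$. By the Chebotarev theorem there are infinitely many primes $v_n$ with a Frobenius element that agrees with $\gamma_n\sigma_n$ under $(\rho,\kappa)$ modulo $p^{2n}$ and under the $n$-th terms of our cocycles. Take one outside $\Sigma_n$.
\end{proof}

\begin{prop}\label{kill}
There are arbitrarily large finite sets $Q_0$ of ultraprimes of defect $0$ with $\Sel_{T\cup Q_0}(W)=0$.
\end{prop}
\begin{proof}
Start with any set $Q_0$ of ultraprimes of defect $0$, and put $\Sigma=T\cup Q_0$. If $0\ne\phi\in\Sel_\Sigma(W)$, there is also $0\ne\psi\in\Sel_\Sigma(W^*)$. Lemma \ref{cheb} gives $v$ of defect $0$ with $x_v(\phi)\ne0$ and $\xi_v(\psi)\ne0$. For $c\in\Sel_{\Sigma\cup\{v\}}(W)$, reciprocity with $\psi$ and \eqref{pairing} give $y_v(c)=0$. So $\Sel_{\Sigma\cup\{v\}}(W)$ is a subspace of $\Sel_\Sigma(W)$, and it does not contain $\phi$. Add $v$ to $Q_0$ and repeat.
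\end{proof}

\subsection{Forcing a generic direction}
The next proposition is the main step. The class $\delta$ in it will turn out to be the direction in which Hensel's lemma moves $\rho$.

\begin{prop}\label{force}
Suppose that $\Sel_\Sigma(W)=0$. Let $\loc$ denote localization at $\Sigma$, and let $P$ be a nonzero homogeneous polynomial on $U=\bigoplus_{v\in\Sigma}L_v(W)$. There are a set $Q'$ of one or two new ultraprimes with $\Sel_{\Sigma\cup Q'}(W)=0$, and a class $\delta\in H^1_{\Sigma\cup Q'}(W)$, such that
\[
\loc\delta\in U,\qquad P(\loc\delta)\ne0,\qquad x_v(\delta)=e_v\ \text{ and }\ y_v(\delta)\ne0\ \text{ for }v\in Q'.
\]
\end{prop}
\begin{proof}
Both Selmer groups for $\Sigma$ vanish, so by Lemma \ref{duality} the sum of the local pairings identifies $U$ with $H^1_\Sigma(W^*)^\vee$. For $\sigma\in\mathcal C$ let $\ell_\sigma\in U$ correspond to $-\xi_\sigma$.

Let $v$ be any new ultraprime. By Lemma \ref{duality}(3) there is a nonzero $\phi_v\in H^1_{\Sigma\cup\{v\}}(W)$ with $\loc\phi_v\in U$. It is ramified at $v$ because $\Sel_\Sigma(W)=0$, and we scale it so that $y_v(\phi_v)=1$. For the same reason, every $c\in H^1_{\Sigma\cup Q'}(W)$ with $\loc c\in U$ equals $\sum_{v\in Q'}y_v(c)\phi_v$. Hence
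\[
\Sel_{\Sigma\cup Q'}(W)=0\quad\text{if the matrix $(x_v(\phi_w))_{v,w\in Q'}$ is invertible.}
\]
If $v$ realizes $\sigma$, reciprocity and \eqref{pairing} give $\loc\phi_v=\ell_\sigma$.

Call $v$ \emph{good} if $e_v\ne0$ and $P(\loc\phi_v)\ne0$. If some good $v$ has $x_v(\phi_v)\ne0$, take $Q'=\{v\}$ and $\delta=e_v\phi_v/x_v(\phi_v)$. So we may assume that
\begin{equation}\label{diag}
x_v(\phi_v)=0\quad\text{for every good }v.
\end{equation}

By Lemma \ref{cheb}, choose $\sigma$ with $P(\ell_\sigma)\ne0$ and $v$ of defect $1$ realizing it. Then $v$ is good, so $\phi_v\in\Sel_{\Sigma\cup\{v\}}(W)$, and there is a nonzero $\psi\in\Sel_{\Sigma\cup\{v\}}(W^*)$. The form $\langle\,\cdot\,,\psi\rangle_v$ vanishes on $\ker x_v$, and it is nonzero because $\Sel_\Sigma(W^*)=0$. Scale $\psi$ so that this form is $x_v$. By Lemma \ref{cheb}(1) for $\Sigma\cup\{v\}$, choose $\sigma'\in\mathcal C$ with
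\[
P(\ell_{\sigma'})\ne0,\qquad x_{\sigma'}(\phi_v)\ne0,\qquad\xi_{\sigma'}(\psi)\ne0.
\]
Put $b=-1/\xi_{\sigma'}(\psi)$. The polynomial $a\mapsto P(a\ell_\sigma+b\ell_{\sigma'})$ has leading coefficient $P(\ell_\sigma)\ne0$. So there is an integer $e>0$ such that it does not vanish at $a=e/x_{\sigma'}(\phi_v)$.

Now choose $w$ of defect $e$ realizing $\sigma'$ on $\Sigma\cup\{v\}$. It is good. Reciprocity for $\phi_w$ and $\psi$ gives $x_v(\phi_w)+\xi_{\sigma'}(\psi)=0$. With \eqref{diag} we obtain
\[
\begin{pmatrix}x_v(\phi_v)&x_v(\phi_w)\\x_w(\phi_v)&x_w(\phi_w)\end{pmatrix}=\begin{pmatrix}0&1/b\\e/a&0\end{pmatrix}.
\]
Therefore $Q'=\{v,w\}$ and $\delta=a\phi_v+b\phi_w$ have the required properties.
\end{proof}

\subsection{Raising the level}

\begin{thm}\label{smooth}
There is a finite set $Q$ of ultraprimes, arbitrarily large if $V\ne0$, with the following property. For almost all $n$ there is a geometric lift $\rho'_n:\Gamma_{F,T\cup Q_n}\to G(\cO)$ of $\rb$ which is ramified at every prime of $Q_n$, and which is a formally smooth point of $R_\nu[1/\varpi]$ for every $\nu\in T\cup Q_n$.
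\end{thm}
\begin{proof}
\emph{The primes.} For each block $W$ choose $Q_0$ by Proposition \ref{kill}, and apply Proposition \ref{force} to $T\cup Q_0$ and
\[
P=\prod_{\nu\in T,\ \nu\nmid p}P_{\nu,W}\cdot\prod_{v\in Q_0}y_v.
\]
The Chebotarev theorem leaves infinitely many choices at each step, so we may use different primes for different blocks. Let $Q$ be the union of all the sets $Q_0\cup Q'$, let $\Sigma=T\cup Q$, and let $\delta=\sum_W\delta_W\in H^1_\Sigma(V)$ be the sum of the classes obtained. Then $\Sel_\Sigma(V)$ and $\Sel_\Sigma(V^*)$ vanish, and
\begin{align}
\delta|_{\Gamma_\nu}&\in L_\nu(V)\quad(\nu\in T),&x_v(\delta)&=e_v\quad(v\in Q),\label{linear}\\
P_{\nu,W}(\delta_W|_{\Gamma_\nu})&\ne0\quad(\nu\in T,\ \nu\nmid p),&y_v(\delta)&\ne0\quad(v\in Q).\label{open}
\end{align}
As $\Sel_\Sigma(V)=0$, the class $\delta$ is the only one satisfying \eqref{linear}.

\emph{The lifts.} At $\nu\in T$ take the families of Lemma \ref{families}. For $v\in Q$, with root $\alpha$, put $t_n=t\cdot\alpha^\vee\bigl(\sqrt{N(v_n)/\alpha(t)}\bigr)$, with the square root in $1+p^n\Zp$. Then $\alpha(t_n)=N(v_n)$ and
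\begin{equation}\label{tn}
t_n\equiv\bigl(1+\tfrac12e_vp^nH_\alpha\bigr)\rho(\sigma_{v_n})\pmod{p^{2n}},\qquad H_\alpha=d\alpha^\vee(1).
\end{equation}
Define a family at $v_n$, with parameters $h\in pM\cap\ker(d\alpha|_\fa)$ and $s$, by
\[
\sigma_{v_n}\longmapsto\exp(h)t_n,\qquad\tau_{v_n}\longmapsto u_\alpha(s).
\]
At the origin it is congruent to $\rho|_{\Gamma_{v_n}}$ modulo $p^n$. The values of its tangent cocycles there on $\sigma_{v_n}$ and $\tau_{v_n}$ do not depend on $n$, and these cocycles span $L_v(V)$.

Consider the groups $D_r(\Sigma_n)$ for these families. The module $\varprojlim_r\lim_nD_r(\Sigma_n)$ lies in the torsion-free module $H^1_\Sigma(M^*)$ and maps into $\Sel_\Sigma(V^*)=0$, so it is zero. Since the groups $\lim_nD_r(\Sigma_n)$ are finite, there is an $r$, independent of $n$, such that
\begin{equation}\label{zero}
D_r(\Sigma_n)\longrightarrow D_1(\Sigma_n)\quad\text{is zero for almost all }n.
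\end{equation}
Proposition \ref{hensel}, with $\varpi^{m_0}\cO=p^n\cO$, gives lifts $\rho'_n$. It also gives conjugating elements, and parameters $z_{\nu,n}$ for $\nu\in T$ and $(h_{v,n},s_{v,n})$ for $v\in Q$. All are congruent to their initial values modulo $p^n\varpi^{-r}$.

\emph{The direction.} Put $\delta_n=(\rho'_n\rho^{-1}-1)/p^n$. Then $\varpi^r\delta_n$ is a cocycle with values in $M/p^n\varpi^{-r}M$, so the $\delta_n$ define a class $\delta'\in H^1_\Sigma(V)$. To compute it locally we expand the families to first order; the conjugating elements contribute coboundaries. At $\nu\in T$ we find the combination of tangent cocycles with coefficients $\lim z_{\nu,n}/p^n$, which lies in $L_\nu(V)$. At $v\in Q$, by \eqref{tn} and the equalities $d\alpha(h_{v,n})=0$ and $d\alpha(H_\alpha)=2$, we find
\[
x_v(\delta')=e_v,\qquad y_v(\delta')=\lim s_{v,n}/p^n.
\]
Thus $\delta'$ satisfies \eqref{linear}, and so $\delta'=\delta$. By \eqref{open} and the definition of $P_{\nu,W}$, for almost all $n$ none of the series $\Delta_{\nu,W}$ vanishes at $z_{\nu,n}$, and every $s_{v,n}$ is nonzero.

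\emph{Smoothness.} The following hold for almost all $n$. At $\nu\in T$ with $\nu\nmid p$, the lift $\rho'_n$ is generic by Lemma \ref{families}. At $v_n$ it is ramified, because $s_{v,n}\ne0$. It is also generic there: by \eqref{regular} the $N(v_n)^{-1}$-eigenspace of $\exp(h_{v,n})t_n$ is $\g_{-\alpha}$, and $u_\alpha(s_{v,n})$ does not fix $X_{-\alpha}$. So Proposition \ref{localrings}(1) applies at all these primes. At $\nu\mid p$ the restrictions of the $\rho'_n$ are points of $R_\nu$ converging to the smooth point $\rho|_{\Gamma_\nu}$, so they are de Rham and smooth.
\end{proof}

Take such an $n$, and let $\rho'$ be the corresponding lift with multiplier $\mu$ to the original group. Let $T'$ consist of $S$ and the primes where $\rho'$ is ramified, so that $S\cup Q_n\subseteq T'\subseteq\Sigma_n$. This proves Theorem \ref{A}.

\section{Vanishing of the Selmer group}

We keep this $n$, and put $M'=\rho'_n(\g)$ and $V'=M'[1/\varpi]$. Inflation from $\Gamma_{F,T'}$ to $\Gamma_{F,\Sigma_n}$ is injective on $H^1$, so Theorem \ref{B} follows from the next statement.

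\begin{thm}\label{selmer}
$H^1_g(\Gamma_{F,\Sigma_n},V')=0$.
\end{thm}
\begin{proof}
Apply \eqref{GW} to this Selmer group. A prime $\nu\nmid p$ contributes $h^2(\Gamma_\nu,V')$, which is zero since $\rho'_n$ is generic there. A prime $\nu\mid p$ contributes $[F_\nu:\Qp]\,n_G$, by smoothness and Proposition \ref{localrings}. By oddness the infinite places cancel these terms. It therefore suffices to show that the dual Selmer group vanishes.

Suppose that it contains $\psi\ne0$. Scale $\psi$ to a class in $H^1(\Gamma_{F,\Sigma_n},M'^*)$ which is not divisible by $\varpi$, so that its reduction modulo $\varpi$ is nonzero. At $\nu\in\Sigma_n$ write $\rho'_n|_{\Gamma_\nu}=g_\nu\theta_\nu(z_\nu)g_\nu^{-1}$. The tangent cocycles of $g_\nu\theta_\nu g_\nu^{-1}$ at $z_\nu$ satisfy the local condition of $H^1_g$: there is no condition if $\nu\nmid p$, and if $\nu\mid p$ they are tangent to $R_\nu$. Hence $\psi$ is orthogonal to them. Modulo $\varpi^r$ we have $M'=M$, and these cocycles are the tangent cocycles of $\theta_\nu$ at $0$. So $\psi$ modulo $\varpi^r$ lies in $D_r(\Sigma_n)$, which contradicts \eqref{zero}.
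\end{proof}

\begin{rem}
The construction of $\rho$ played no part in the argument. Under Assumptions \ref{assump}, we have shown that every finitely ramified lift with multiplier $\mu$, whose image contains an open subgroup of $G^{\der}(\cO)$ and which is a smooth point of $R_\nu[1/\varpi]$ for all $\nu\mid p$, is a $p$-adic limit of lifts as in Theorems \ref{A} and \ref{B}.
\end{rem}

\appendix

\section{Local lemmas}

\begin{lem}\label{pure}
Let $\nu\nmid p$, $q=N(\nu)$, $I=I_\nu$ and $\Phi=\rho(\sigma_\nu)$, and let $Z$ be the identity component of the centralizer of $\rho(I)$. Some element of $Z(\overline E)\Phi$ does not have $q^{-1}$ as an eigenvalue on $V^I$.
\end{lem}
\begin{proof}
We work over $\overline E$. By Grothendieck's monodromy theorem, $\rho(\gamma)=\omega(\gamma)\exp(t_p(\gamma)X)$ for $\gamma\in I$. Here $t_p:I\to\Zp$ is the tame character, $\omega(I)$ is a finite group normalized by $\Phi$, and $X$ is a nilpotent element fixed by $\omega(I)$ with $\Ad(\Phi)X=qX$. Let $H$ be the group of elements that normalize $\omega(I)$ and fix $X$, so that $H^0=Z$. The Jacobson--Morozov theorem in the reductive centralizer of $\omega(I)$ gives a cocharacter $\lambda$ with $\Ad(\lambda(a))X=a^2X$; take $\lambda$ trivial if $X=0$. Then $\lambda(\sqrt q)^{-1}\Phi\in H$.

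The component of any $g\in H$ contains an element of finite order. Indeed, the Zariski closure $C$ of $\langle g\rangle$ is commutative and $C^0$ is divisible, so $g^m=c^m$ for some $m\ge1$ and $c\in C^0$, and $gc^{-1}$ will do. Hence $\lambda(\sqrt q)h\in\Phi Z=Z\Phi$ for some $h\in H$ of finite order. Both $h$ and $\lambda$ preserve the filtration of $V^I\subseteq\ker(\ad X)$ by the subspaces $V^I\cap\im(\ad X)^i$, $i\ge0$. By the representation theory of $\mathfrak{sl}_2$, $\lambda(a)$ acts by $a^i$ on the $i$-th graded piece. So each eigenvalue of $\lambda(\sqrt q)h$ on $V^I$ is a root of unity times $q^{i/2}$ with $i\ge0$.
\end{proof}

\begin{lem}\label{chart}
Let $R$ be a complete local Noetherian $\cO$-algebra and $x:R\to\cO$ a formally smooth point of $R[1/\varpi]$. There is an $\cO$-algebra map $R\to\cO[[z_1,\dots,z_d]]$ which gives $x$ at $z=0$ and induces an isomorphism between the tangent spaces of the generic fibers there.
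\end{lem}
\begin{proof}
Write $R=\cO[[w_1,\dots,w_a]]/J$ with $x$ at the origin. The ring $E[[w]]/JE[[w]]$ is regular, of dimension $d$ say, so $JE[[w]]$ is generated by $a-d$ elements of $J$ with independent linear terms. The implicit function theorem solves these equations by convergent series $w=w(z_1,\dots,z_d)$ with $w(0)=0$ and injective derivative at $0$. Replacing $z$ by $\varpi^Nz$ for large $N$ makes their coefficients integral.
\end{proof}

\end{document}
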